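\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbN}{\mathbb N}\newcommand{\bbT}{\mathbb T}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\sO}{\mathscr O}\newcommand{\sF}{\mathscr F}
\newcommand{\fra}{\mathfrak a}\newcommand{\frb}{\mathfrak b}\newcommand{\frc}{\mathfrak c}
\newcommand{\frf}{\mathfrak f}\newcommand{\frC}{\mathfrak C}
\newcommand{\bsa}{{\boldsymbol\alpha}}\newcommand{\bsk}{{\boldsymbol k}}
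\newcommand{\bsn}{{\boldsymbol n}}\newcommand{\bsj}{{\boldsymbol j}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\spz}{sp}

\begin{document}
\title[Generating Classes for Arbitrary Number Fields]{Canonical Equivariant Cohomology Classes Generating Zeta Values of Arbitrary Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Hagihara, Yamada and Yamamoto attached to a totally real field a class in the equivariant coherent cohomology of a punctured algebraic torus. Its derivatives specialize at torsion points to the values of Lerch zeta functions at nonpositive integers. We extend this theorem to all number fields. If the field has $r_2$ complex places, then evaluation at a torsion point is replaced by integration over a union of $r_2$-dimensional complex affine spaces through the point, and the zeta value by the Taylor coefficient of order $r_2$. We also prove that the Mellin transforms of the class give all Hecke $L$-functions of the field, and that its specializations give the leading coefficients of the $L$-functions of algebraic Hecke characters at all integers to the left of the center.
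\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

The rational function $\cG(t)=t/(1-t)$ governs the Lerch zeta functions $\cL(\xi,s)=\sum_{n\geq1}\xi^nn^{-s}$ of all roots of unity $\xi\neq1$, through the formulas
\begin{equation}\label{eq: classical}
\cL(\xi,-k)=\Bigl(t\frac{d}{dt}\Bigr)^k\cG(t)\Big|_{t=\xi},\qquad
\Gamma(s)\cL(\xi,s)=\int_0^\infty\cG(\xi e^{-z})z^s\frac{dz}{z}.
\end{equation}
Shintani \cite{Shi76} extended them to totally real fields, at the price of a choice of cones. Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY} freed the first formula from this choice by assembling Shintani's functions into one cohomology class. In this article we prove both formulas, in cohomological form, for every number field.

Let $F$ be a number field of degree $g\geq2$ with $r_1$ real and $r_2$ complex places, and put $r=r_1+r_2$. Let $\fra$ be a nonzero fractional ideal, and $\fra_+$ the set of its nonzero elements which are positive at all real places. Let $\Delta$ be a torsion-free subgroup of finite index in the group $\cO_{F+}^\times$ of totally positive units. If $r_1>0$, we may take $\Delta=\cO_{F+}^\times$. We put
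\[
\bbT=\Hom_\bbZ(\fra,\mathbb G_m)=\Spec\bbZ[t^\alpha\mid\alpha\in\fra],\qquad U=\bbT\setminus\{1\}.
\]
The group $\Delta$ acts on both by $\xi^\eps(\alpha)=\xi(\eps\alpha)$. Let $\partial$ be the differential operator with $\partial t^\alpha=N(\alpha)t^\alpha$. The \emph{Lerch zeta function} of a torsion point $\xi\in\bbT(\bbC)$ with stabilizer $\Delta_\xi$ is
\[
\cL(\xi\Delta,s)=\sum_{\alpha\in\Delta_\xi\backslash\fra_+}\xi(\alpha)N(\alpha)^{-s}.
\]
The result which we generalize is the following. It was extended to arbitrary $\fra$ in \cite{BHYY22}.

\begin{theorem}[{\cite[Theorem 1.3]{BHYY}}]\label{thm: BHYY}
Let $F$ be totally real, $\fra=\cO_F$ and $\Delta=\cO_{F+}^\times$. There is a canonical class $\cG\in H^{g-1}(U/\Delta,\sO_\bbT)$ such that, for every torsion point $\xi\ne1$ and integer $k\geq0$, the restriction of $\partial^k\cG$ to $H^{g-1}(\xi/\Delta_\xi,\sO_\xi)\cong\bbQ(\xi)$ is $\cL(\xi\Delta,-k)$.
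\end{theorem}

If $r_2>0$, then $\Delta_\xi$ has rank $r-1<g-1$, so the target of this restriction is zero. The zeta functions also acquire trivial zeros. We deal with both problems by replacing the point with a cycle which supplies the missing $r_2$ degrees. Let $I$ be the set of embeddings $F\hookrightarrow\bbC$. For $z\in\bbC^I=F\otimes\bbC$, let $e^{-z}\in\bbT(\bbC)$ be the character $\alpha\mapsto e^{-\Tr(\alpha z)}$. We put
\[
Z=\{z\in\bbC^I\mid z_\tau z_{\bar\tau}=0\text{ for all }\tau\in I\}.
\]
This is a product of $r_2$ pairs of crossing lines, and $z\mapsto\xi e^{-z}$ maps it to $U(\bbC)$. It carries a natural logarithmic $r_2$-form $\omega$. Let $X\cong\bbR^{r-1}$ be the space on which $\Delta$ acts in Dirichlet's unit theorem. A \v Cech cocycle $f$ of degree $g-1$ gives a $(g-1)$-form on $U(\bbC)\times X$, and we write $\eta_{f,\xi}$ for its pullback by $z\mapsto\xi e^{-z}$. Under a growth condition on $f$ (Definition \ref{def: cuspidal}), the integral
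\[
f(\xi):=\int_{(Z\times X)/\Delta_\xi}\eta_{f,\xi}\wedge\omega
\]
converges and depends only on the class of $f$. If $F$ is totally real, then $Z$ is a point and $f(\xi)$ is the specialization of Theorem \ref{thm: BHYY}. We prove the following.

\begin{theorem}\label{thm: intro}
Let $F$ be any number field of degree $g\geq2$, and fix an orientation of $F\otimes\bbR$.
\begin{enumerate}
\item \textup{(Proposition \ref{prop: class})} There is a canonical class $\cG\in H^{g-1}(U/\Delta,\sO_\bbT)$, defined over $\bbZ$. If $r_2=0$, it is the class of Theorem \ref{thm: BHYY}. If $r_2>0$, it is the only class whose image in $H^{g-1}(U,\sO_\bbT)$ is represented by $\prod_i(1-t^{\alpha_i})^{-1}$ for a positively oriented basis $(\alpha_i)$ of $\fra$.
\item \textup{(Theorems \ref{thm: main} and \ref{thm: Mellin})} Let $\xi\neq1$ be a torsion point and $k\geq0$ an integer with $(r_1,k)\neq(0,0)$. Then
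\[
\partial^k\cG(\xi)=\lim_{s\to-k}\frac{\cL(\xi\Delta,s)}{(s+k)^{r_2}},
\]
and the Mellin transform of $\partial^k\cG$ at $\xi$ is $\Gamma(s)^g\cL(\xi\Delta,s-k)$. If $r_1=k=0$, the same holds for linear combinations of degree zero of nontrivial torsion points.
\item \textup{(Corollary \ref{cor: Hecke})} Up to explicit gamma and Euler factors, every Hecke $L$-function of $F$ is a finite combination of Mellin transforms of the classes $\cG$, one for each narrow ideal class. For every algebraic Hecke character, the first nonzero Taylor coefficient at any integer to the left of the center is an explicit combination of specializations, in the sense of Definition \ref{def: sp}, of derivatives of these classes.
\end{enumerate}
\end{theorem}

The exception in (2) is necessary, since for $r_1=k=0$ the limit is infinite. We treat this case, and the point $\xi=1$, in Remark \ref{rem: exceptions}. We do not prove an analogue of the rationality in Theorem \ref{thm: BHYY} for noncritical leading coefficients. That is the subject of the conjectures of Stark, Gross and Beilinson.

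The closest earlier result for general number fields is due to Bekki \cite{Bek23}. For each integer $n\geq2$, he constructs from Barnes zeta functions an equivariant class which specializes to the partial zeta values at $s=n$. Here a single algebraic class treats all Hecke characters, all $s$, and the leading terms at trivial zeros. For totally real fields, Colmez \cite{Col24} expresses the leading terms for every signature as integrals of cone generating functions. Our integral along the real places is the same as his, and the new ingredient is the cycle at the complex places. Formulas for first derivatives at $s=0$ in terms of cones go back to Shintani \cite{Shi80} for imaginary quadratic fields and to Ren and Sczech \cite{RS09} for complex cubic fields. Kings and Sprang \cite{KS25} obtain the critical values of totally imaginary fields, and their algebraicity, from equivariant coherent classes on abelian varieties. We follow them in characterizing a class by its residue. Narrow cones at complex places were introduced in \cite{Shi81}. Other borrowed techniques are credited where they occur.

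The article is organized as follows. In \S\ref{sec: Lerch}, we express Hecke $L$-functions by Lerch zeta functions. In \S\ref{sec: cohomology}, we describe equivariant cohomology by cocycles and differential forms. In \S\ref{sec: class}, we construct $\cG$ and compute its Fourier coefficients. In \S\ref{sec: Mellin}, we calculate its Mellin transform. In \S\ref{sec: specialization}, we define the specialization and prove the main theorem.

\section{Lerch Zeta Functions}\label{sec: Lerch}

In this section, we introduce Lerch zeta functions with an infinity type and relate them to Hecke $L$-functions.

Let $V$ be the set of infinite places of $F$. We regard the set $I_\bbR$ of real embeddings as a subset of both $I$ and $V$. We identify $F_\bbR=F\otimes\bbR$ with $\{z\in\bbC^I\mid z_{\bar\tau}=\overline{z_\tau}\}$. For $z\in\bbC^I$ we write $\Tr z=\sum z_\tau$, $Nz=\prod z_\tau$, $z^\bsk=\prod z_\tau^{k_\tau}$, $|z|=(|z_\tau|)_\tau$ and $\|z\|=\max|z_\tau|$. We let $\bbR_+=(0,\infty)$ and $\bbN=\{0,1,\dots\}$. For $S\subset I_\bbR$, put
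\[
Y_S=\{y\in F_\bbR^\times\mid y_\tau>0\text{ for }\tau\in I_\bbR\setminus S\},\qquad\fra_S=\fra\cap Y_S.
\]

A \emph{torsion cycle} is a finite $\bbC$-linear combination $\phi=\sum n_\xi[\xi]$ of torsion points of $\bbT(\bbC)$. We identify it with the periodic function $\phi(\alpha)=\sum n_\xi\xi(\alpha)$ on $\fra$. Every periodic function arises in this way. The \emph{degree} of $\phi$ is $\sum n_\xi=\phi(0)$. We say that $\phi$ is a cycle \emph{on $U$} if $n_1=0$, that is, if $\phi$ has mean value zero. We only consider $\Delta$-invariant cycles, which is no restriction since $\Delta$ may be shrunk.

\begin{definition}
For a $\Delta$-invariant torsion cycle $\phi$ and a quasi-character $\chi\colon F_\bbR^\times\to\bbC^\times$ trivial on $\Delta$, we put
\[
\cL_S(\phi,\chi,s)=\sum_{\alpha\in\Delta\backslash\fra_S}\phi(\alpha)\chi(\alpha)|N\alpha|^{-s}.
\]
If $\chi(y)=y^\bsk$ with $\bsk\in\bbZ^I$, we write $\cL_S(\phi,\bsk,s)$.
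\end{definition}

The series converges for large $\Re s$. Sorting $\alpha$ by signs and residue classes expresses it through Hecke $L$-functions, so it continues meromorphically to $\bbC$ \cite[VII \S8]{Neu99}. After replacing $\Delta$ by $\Delta_\xi$, we have $\cL_\emptyset([\xi],(k,\dots,k),s)=\cL(\xi\Delta,s-k)$.

Let $\psi$ be a Hecke character modulo $\frf$, not necessarily unitary or primitive. Thus $\psi((\alpha))=\psi_{\mathrm{fin}}(\alpha)\psi_\infty(\alpha)$ for $\alpha$ prime to $\frf$, with $\psi_{\mathrm{fin}}$ a character of $(\cO_F/\frf)^\times$ and $\psi_\infty$ a quasi-character of $F_\bbR^\times$. We extend $\psi_{\mathrm{fin}}$ by zero, and we may assume $\frf\neq(1)$. Following Cassou-Nogu\`es \cite{CN79}, we take an integral ideal $\frc\neq(1)$ prime to $\frf$ and put
\[
L_{\frf,\frc}(\psi,s)=\bigl(1-\psi(\frc)N\frc^{1-s}\bigr)\sum_{(\frb,\frf)=1}\psi(\frb)N\frb^{-s}.
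\]
Let $\frC$ be a set of integral ideals prime to $\frf$ representing the narrow class group. Choose $\Delta$ to consist of units congruent to $1$ modulo $\frf$, so that $\psi_\infty$ is trivial on $\Delta$.

\begin{proposition}\label{prop: Hecke}
For $\fra\in\frC$, the function $\phi_\fra=\psi_{\mathrm{fin}}\cdot(1-N\frc\,\mathbf 1_{\frc\fra})$ on $\fra$ is a $\Delta$-invariant torsion cycle of degree zero on $U$. For every $S\subset I_\bbR$,
\[
2^{\#S}[\cO_{F+}^\times:\Delta]\,L_{\frf,\frc}(\psi,s)=\sum_{\fra\in\frC}\psi(\fra)^{-1}N\fra^s\cL_S(\phi_\fra,\psi_\infty,s).
\]
\end{proposition}

\begin{proof}
Invariance is clear, and $\phi_\fra(0)=0$ since $\frf\ne(1)$. The mean value of $\phi_\fra$ is zero by the Chinese remainder theorem. Fix one of the $2^{\#S}$ components of $Y_S$. Each nonzero integral ideal $\frb$ is $\alpha\fra^{-1}$ for a unique $\fra\in\frC$ and an $\alpha\in\fra$ in this component, unique up to $\cO_{F+}^\times$. Moreover $\frc\mid\frb$ if and only if $\alpha\in\frc\fra$. Summing over $\frb$ and the components gives the formula.
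\end{proof}

\section{Equivariant Coherent Cohomology}\label{sec: cohomology}

In this section, we recall the equivariant \v Cech complex and attach differential forms to its cochains.

Let $A=\fra\setminus\{0\}$. The affine schemes $U_\alpha=\bbT\setminus\{t^\alpha=1\}$, $\alpha\in A$, cover $U$. An alternating \v Cech $q$-cochain $f$ consists of functions $f_\bsa$ on $U_\bsa=\bigcap U_{\alpha_i}$ for $\bsa\in A^{q+1}$. We denote the differential by $\delta$, and put $[\eps]^*t^\alpha=t^{\eps\alpha}$. A cochain over $\bbC$ has \emph{weight} $\bsn\in\bbZ^I$ if
\[
f_{\eps\bsa}=\eps^\bsn[\eps]^*f_\bsa\qquad(\eps\in\Delta).
\]
These are the invariant cochains of the equivariant sheaf $\sO(-\bsn)$ on $U_\bbC$ of \cite[Definition 3.3]{BHYY}.

Let $\sF$ be $\sO_\bbT$ on $U$, or $\sO(-\bsn)$ on $U_\bbC$; we omit the base from the notation. The complex of invariant cochains computes $H^\bullet(U/\Delta,\sF)$. This is \cite[Corollary 3.6]{BHYY}, whose proof needs only that the $U_\bsa$ are affine and that the modules of cochains are coinduced. The latter holds here because $\Delta$, being torsion-free, acts freely on the finite nonempty subsets of $A$.

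\begin{proposition}\label{prop: residue}
Let $\alpha_1,\dots,\alpha_g$ be a basis of $\fra$. Computed with the covering $(U_{\alpha_i})$, the module $H^{g-1}(U,\sF)$ is free on the classes of $\prod_i(1-t^{\alpha_i})^{-n_i}$ with all $n_i\geq1$. If $r_2>0$, then
\[
H^{g-1}(U/\Delta,\sF)\longrightarrow H^{g-1}(U,\sF)^\Delta
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The functions $1-t^{\alpha_i}$ identify $\bbT$ with an affine open neighborhood of the zero section in affine $g$-space. The usual computation for the complement of this section gives the basis, and shows that $H^b(U,\sF)=0$ for $b\neq0,g-1$. The spectral sequence $H^a(\Delta,H^b(U,\sF))\Rightarrow H^{a+b}(U/\Delta,\sF)$ therefore gives an exact sequence
\[
H^{g-1}(\Delta,H^0)\to H^{g-1}(U/\Delta,\sF)\to H^{g-1}(U,\sF)^\Delta\to H^g(\Delta,H^0),
\]
where $H^0=H^0(U,\sF)$. If $r_2>0$, the outer terms vanish, since $\Delta\cong\bbZ^{r-1}$ and $r-1<g-1$.
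\end{proof}

We pass from cochains to forms by the construction of Weil and Whitney (see \cite{Whi57}). Let $\rho=(\rho_\alpha)$ be a locally finite smooth partition of unity on a manifold. Let $f$ be an alternating $q$-cochain with $f_\bsa$ smooth near $\bigcap\supp\rho_{\alpha_i}$. We put
\[
\eta(f,\rho)=\sum_\bsa f_\bsa\,\rho_{\alpha_0}\,d\rho_{\alpha_1}\wedge\dots\wedge d\rho_{\alpha_q}.
\]

\begin{lemma}\label{lem: Whitney}
\begin{enumerate}
\item $d\eta(f,\rho)=\eta(\delta f,\rho)+\sum_\bsa\rho_{\alpha_0}\,df_\bsa\wedge d\rho_{\alpha_1}\wedge\dots\wedge d\rho_{\alpha_q}$.
\item Suppose that the manifold has dimension $q$, and that $\rho$ is subordinate to the open stars of the vertices of a smooth triangulation. On a simplex $\gamma$ oriented by its vertices $\bsa=(\alpha_0,\dots,\alpha_q)$, we have $\eta(f,\rho)=f_\bsa\theta_\gamma$, where $\theta_\gamma=q!\,d\rho_{\alpha_1}\wedge\dots\wedge d\rho_{\alpha_q}$ satisfies $\int_\gamma\theta_\gamma=1$.
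\end{enumerate}
\end{lemma}

\begin{proof}
Both formulas for forms follow by expanding and using $\sum\rho_\alpha=1$ and $\sum d\rho_\alpha=0$. The map $(\rho_{\alpha_0},\dots,\rho_{\alpha_q})$ sends each face of $\gamma$ into the corresponding face of the standard simplex. Hence it has degree one, which gives the integral.
\end{proof}

Let $X=\{x\in F_\bbR\cap\bbR_+^I\mid Nx=1\}$. The action $x\mapsto x/|\eps|$ of $\Delta$ on $X$ is free, proper and cocompact. We let $\Delta$ act diagonally on $U(\bbC)\times X$. Define $\ell\colon\bbT(\bbC)\to F_\bbR$ by $|t^\alpha|=e^{-\Tr(\alpha\ell(t))}$.

\begin{definition}
A smooth partition of unity $(\rho_\alpha)_{\alpha\in A}$ on $U(\bbC)\times X$ is \emph{admissible} if $\supp\rho_\alpha\subset U_\alpha(\bbC)\times X$, if $\rho_{\eps\alpha}=\eps^*\rho_\alpha$, and if the following hold over each compact subset of $X$.
\begin{enumerate}
\item Only finitely many $\rho_\alpha$ are nonzero.
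\item For large $\|\ell\|$, each $\rho_\alpha$ depends only on $(\ell/\|\ell\|,x)$, and $\Tr(\alpha\ell)\geq c\|\ell\|$ on its support for some $c>0$.
\end{enumerate}
\end{definition}

Admissible partitions exist. Indeed, let $A_0=\{\pm\alpha_1,\dots,\pm\alpha_g\}$ for a basis of $\fra$. Take a partition of unity on $U(\bbC)$ subordinate to $(U_\alpha)_{\alpha\in A_0}$, and one on the sphere of rays in $F_\bbR$ subordinate to the hemispheres $\Tr(\alpha y)>0$, $\alpha\in A_0$. Glue the first, for small $\ell$, to the pullback of the second, for large $\ell$, by a cutoff function of $\ell$. Call the result $\rho^0$, with $\rho^0_\alpha=0$ for $\alpha\notin A_0$. If $\vartheta\geq0$ is smooth and compactly supported on $X$ with $\sum_\eps\vartheta(x/|\eps|)=1$, then
\[
\rho_\alpha(t,x)=\sum_{\eps\in\Delta}\vartheta(x/|\eps|)\,\rho^0_{\alpha/\eps}(t^\eps)
\]
is admissible. We fix an admissible $\rho$ and write $\eta_f=\eta(f,\rho)$. If $f$ has weight $\bsn$, then $\eps^*\eta_f=\eps^{-\bsn}\eta_f$.

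\section{Shintani Generating Class}\label{sec: class}

In this section, we construct the class $\cG$ and its derivatives. We then attach Fourier coefficients to cohomology classes.

For a tuple $\bsa$ in $A$, let $\sigma_\bsa=\sum\bbR_{\geq0}\alpha_i\subset F_\bbR$. For $\bsa\in A^g$, let $\sgn(\bsa)\in\{0,\pm1\}$ be the sign of its determinant for the fixed orientation. Call $e\in F_\bbR$ \emph{generic} if it lies in no rational hyperplane. Following \cite{Yam10,CDG15}, for generic $e$ we put
\[
\sigma^e_\bsa=\{y\mid y+he\in\sigma_\bsa\text{ for all small }h>0\}.
\]
If $\sgn(\bsa)\neq0$, write $e=\sum e_i\alpha_i$. Let $P^e_\bsa$ be the set of $\sum x_i\alpha_i$ with $x_i\in[0,1)$ when $e_i>0$ and $x_i\in(0,1]$ when $e_i<0$. Then $\sigma_\bsa^e$ is the disjoint union of the translates of $P_\bsa^e$ by $\sum\bbN\alpha_i$. We put
\[
\cG^e_\bsa=\sgn(\bsa)\frac{\sum_{\beta\in P^e_\bsa\cap\fra}t^\beta}{(1-t^{\alpha_1})\cdots(1-t^{\alpha_g})},
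\]
and $\cG^e_\bsa=0$ if $\sgn(\bsa)=0$. The next lemma is a form of the known cocycle relation for cones (compare \cite{CDG15,Yam10}). We include a proof, since our cones need not lie in a common half-space.

\begin{lemma}\label{lem: cocycle}
We have $\delta\cG^e=0$.
\end{lemma}

\begin{proof}
Let $\bsa=(\alpha_0,\dots,\alpha_g)$, let $\bsa_j$ be $\bsa$ with $\alpha_j$ omitted, and put $d_j=(-1)^j\det\bsa_j$. We may assume that $\bsa$ spans $F_\bbR$. For generic $y$, the solutions of $\sum x_j\alpha_j=y$ form a line with direction $(d_j)$, which meets $\bbR_{\geq0}^{g+1}$ in a possibly empty interval. Its endpoints correspond to the $j$ with $y\in\sigma_{\bsa_j}$. Such an endpoint is a left one if $d_j>0$ and a right one if $d_j<0$. Hence
\[
\sum_j(-1)^j\sgn(\bsa_j)\mathbf 1_{\sigma_{\bsa_j}}(y)=\kappa\,\mathbf 1_{\sigma_\bsa}(y),
\]
where $\kappa=0$ if the $d_j$ take both signs, and $\kappa$ is the common sign of the nonzero $d_j$ otherwise. In the latter case, the relation $\sum d_j\alpha_j=0$ shows that $\sigma_\bsa$ is invariant under translation by $\bbR\alpha_j$ for some $j$.

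The point $\beta+he$ is generic for all but countably many $h$. So the identity holds at every $\beta\in\fra$ for the perturbed cones. Multiply it by $t^\beta$, sum formally over $\beta$, and multiply by $\prod_{i=0}^g(1-t^{\alpha_i})$. The right side becomes zero, and the left side becomes the Laurent polynomial $\prod_i(1-t^{\alpha_i})\cdot(\delta\cG^e)_\bsa$.
\end{proof}

If $\bsa$ is a positively oriented basis of $\fra$, then $P_\bsa^e\cap\fra$ is a single point $\beta$, and $t^\beta\equiv1$ modulo the $1-t^{\alpha_i}$. Hence the class $\cG_0\in H^{g-1}(U,\sO_\bbT)$ of $\cG^e$ is represented by $\prod_i(1-t^{\alpha_i})^{-1}$, and does not depend on $e$. It is $\Delta$-invariant, since $\cG^{\eps e}_{\eps\bsa}=[\eps]^*\cG^e_\bsa$.

If $r_1>0$, fix $\tau_0\in I_\bbR$, and let $\mu$ be the point mass at the vector with $\tau_0$-coordinate $-1$ and other coordinates $0$. This vector is generic. If $r_1=0$, fix $v\in V$, and let $\mu$ be the Haar probability measure on the unit circle of $F_v\subset F_\bbR$. Each rational hyperplane meets this circle in two points, so almost every point of it is generic. In both cases $\Delta$ preserves $\mu$ as a measure on rays. Therefore
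\begin{equation}\label{eq: average}
\cG_\bsa=\int\cG^e_\bsa\,d\mu(e)
\end{equation}
is a cocycle of weight zero. For each $\bsa$, the integrand takes finitely many values.

\begin{proposition}\label{prop: class}
There is a class $\cG\in H^{g-1}(U/\Delta,\sO_\bbT)$ over $\bbZ$ which lifts $\cG_0$ and is represented over $\bbC$ by \eqref{eq: average}. If $r_2>0$, it is the only lift of $\cG_0$. If $r_2=0$, it is the class of \cite{BHYY}.
\end{proposition}

\begin{proof}
If $r_2>0$, Proposition \ref{prop: residue} gives a unique lift over $\bbZ$. Over $\bbC$, the cocycle \eqref{eq: average} also lifts $\cG_0$, so it represents this class. If $r_2=0$, then \eqref{eq: average} is defined over $\bbZ$, and we take its class. Number $I$ so that $\tau_0$ comes last, and use the resulting orientation. On totally positive primitive elements, \eqref{eq: average} is then the cocycle of \cite[Proposition 4.2]{BHYY}.
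\end{proof}

We keep the name \emph{Shintani generating class} for $\cG$, and use the same letter for the cocycle \eqref{eq: average}. It is compatible with shrinking $\Delta$.

Let $\partial_\tau$ be the derivation with $\partial_\tau t^\alpha=\alpha^\tau t^\alpha$, and put $\partial^\bsn=\prod\partial_\tau^{n_\tau}$ for $\bsn\in\bbN^I$. Then $\partial=\prod\partial_\tau$, and $\partial^\bsn\cG$ is a cocycle of weight $\bsn$. We call a cocycle $f$ \emph{tame} if
\[
f_\bsa\in\bbC[t^\beta\mid\beta\in\sigma_\bsa\cap\fra]\Bigl[\frac1{1-t^{\alpha_1}},\dots,\frac1{1-t^{\alpha_g}}\Bigr]\qquad(\bsa\in A^g).
\]
These rings are stable under $\partial_\tau$, so each $\partial^\bsn\cG$ is tame.

\begin{corollary}\label{cor: basis}
If $r_2>0$, the classes $\partial^{\bsn'}\cG$ with $\bsn'\in\bbN^I$ and $\eps^{\bsn'}=\eps^\bsn$ on $\Delta$ form a basis of $H^{g-1}(U_\bbC/\Delta,\sO(-\bsn))$. In particular, every class has a tame representative.
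\end{corollary}

\begin{proof}
We have $t\frac d{dt}(1-t)^{-n}=n(1-t)^{-n-1}-n(1-t)^{-n}$. By Proposition \ref{prop: residue}, $H^{g-1}(U_\bbC,\sO)$ is therefore free of rank one on $\cG_0$ over the ring $\bbC[\partial_\tau\mid\tau\in I]$ of translation invariant operators. The basis $\partial^{\bsn'}\cG_0$ consists of eigenvectors for $\Delta$, and we conclude by taking invariants.
\end{proof}

Suppose that a tuple $\bsa$ lies in an open half-space. A function $f_\bsa$ on $U_\bsa$ then has a Laurent expansion $\sum_\beta c_\beta(f_\bsa)t^\beta$ on the domain where all $|t^{\alpha_i}|<1$, obtained from geometric series. The coefficients grow at most polynomially, and are unchanged if $\bsa$ is enlarged within an open half-space. They are supported on finitely many translates of $\sigma_\bsa$, and on $\sigma_\bsa$ itself if $f$ is tame.

Fix $S\subset I_\bbR$, and let $M=\{m\in Y_S\mid|Nm|=1\}\cong Y_S/\bbR_+$. We orient $M$ from $F_\bbR$, with the outward radial vector first. The manifold $M/\Delta$ is compact of dimension $g-1$. Lift a fine smooth triangulation of it to $M$. Since rational rays are dense, we may attach $\alpha_p\in A$ to each vertex $p$ so that $\alpha_{\eps p}=\eps\alpha_p$ and
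\begin{equation}\label{eq: narrow}
\Re(\alpha_p^\tau/m_\tau)>0\quad\text{for all $\tau\in I$ and all $m$ in the closed star of $p$.}
\end{equation}
After multiplying by positive integers, we may assume that the $\alpha_p$ are distinct. Let $K$ be the set of $(g-1)$-simplices. For $\gamma\in K$, let $\bsa(\gamma)$ list the labels of its vertices in a positively oriented order. By \eqref{eq: narrow}, the labels of any simplex lie in an open half-space and span a cone in $Y_S\cup\{0\}$.

\begin{proposition}\label{prop: Fourier}
Let $f$ be a $(g-1)$-cocycle of weight $\bsn$, and let $\beta\in\fra_S$. The sum
\[
a_f(\beta)=\sum_{\gamma\in K}c_\beta(f_{\bsa(\gamma)})
\]
is finite and depends only on the class of $f$. For $f=\partial^\bsn\cG$, we have $a_f(\beta)=\beta^\bsn$.
\end{proposition}

\begin{proof}
Let $f'$ be any cochain of weight $\bsn$, and let $\bsa$ be the labels of a simplex of the corresponding dimension. We have $c_\beta(f'_{\eps\bsa})=\eps^\bsn c_{\beta/\eps}(f'_\bsa)$. The function $|N|$ tends to infinity on each translate of $\sigma_\bsa$, so this coefficient is zero for all but finitely many $\eps$. As there are finitely many orbits of simplices, the sum is finite. If $f=\delta f'$, then each $(g-2)$-simplex contributes twice with opposite signs, and only finitely many contribute. Hence $a_f(\beta)=0$.

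For the last assertion we use a degree argument, as in \cite{DF14,EF20}. Let $\pi_p$ be the barycentric coordinates, and let $\Psi(m)\in M$ be the point on the ray of $\sum_p\pi_p(m)\alpha_p$. This vector and $m$ both lie in the convex cone $\{y\mid\Re(y_\tau/m_\tau)>0\text{ for all }\tau\}\subset Y_S$. Thus $\Psi$ is equivariantly homotopic to the identity. The homotopy is proper because $M/\Delta$ is compact. So the cones $\sigma_{\bsa(\gamma)}$ are locally finite in $Y_S$, and $\Psi$ has degree one on each component. Counting preimages gives
\[
\sum_{\gamma\in K}\sgn(\bsa(\gamma))\mathbf 1_{\sigma_{\bsa(\gamma)}}(y)=1
\]
for generic $y\in Y_S$. Taking $y=\beta+he$ with $h$ small, we obtain $\sum_\gamma c_\beta(\cG^e_{\bsa(\gamma)})=1$ for each generic $e$. Hence $a_\cG(\beta)=1$. Finally, $\partial^\bsn$ multiplies $c_\beta$ by $\beta^\bsn$.
\end{proof}

\section{Mellin Transform}\label{sec: Mellin}

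In this section, we generalize the second formula of \eqref{eq: classical}. We fix $S\subset I_\bbR$ and a $\Delta$-invariant torsion cycle $\phi=\sum n_\xi[\xi]$ on $U$. The letter $c$ denotes various positive constants.

The half-line is replaced by the group $W_S=Y_S\cdot\bbR_+^I\subset(\bbC^\times)^I$. It consists of the $z$ with $z_\tau\in\bbR^\times$ for $\tau\in S$, $z_\tau>0$ for $\tau\in I_\bbR\setminus S$, and $z_\tau z_{\bar\tau}>0$ for complex $\tau$. For a torsion point $\xi$, we have $\ell(\xi e^{-z})_\tau=(z_\tau+\overline{z_{\bar\tau}})/2$. On $W_S$ the two summands have the same argument. Hence on the closure $\overline W_S$ in $\bbC^I$,
\begin{equation}\label{eq: ell}
\ell(\xi e^{-z})\in\overline Y_S,\qquad\|\ell(\xi e^{-z})\|\geq\|z\|/2.
\end{equation}
In particular, for $\xi\ne1$ the map $\iota_\xi(z,x)=(\xi e^{-z},x)$ sends $\overline W_S\times X$ to $U(\bbC)\times X$. For a $(g-1)$-cocycle $f$ of weight $\bsn$, the form
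\[
\eta_{f,\phi}=\sum_\xi n_\xi\,\iota_\xi^*\eta_f
\]
is thus smooth near $\overline W_S\times X$ in $\bbC^I\times X$. Pullback by $(z,x)\mapsto(\eps z,x/|\eps|)$ multiplies it by $\eps^{-\bsn}$.

\begin{definition}\label{def: cuspidal}
A cocycle $f$ is \emph{cuspidal} for $(\phi,S)$ if it is tame and $\phi(0)c_0(f_\bsa)=0$ whenever some $y\in\overline Y_S$ satisfies $\Tr(\alpha_iy)>0$ for all $i$.
\end{definition}

If $\phi$ has degree zero, every tame cocycle is cuspidal. The cocycle $\partial^\bsn\cG$ is cuspidal provided that
\begin{equation}\label{eq: cusp}
\phi(0)=0,\quad\text{or}\quad\bsn\neq0,\quad\text{or}\quad r_1>0\text{ and }\tau_0\notin S.
\end{equation}
Indeed, derivatives have no constant term. In the last case, $c_0(\cG_\bsa)\ne0$ would put the vector $e$ supporting $\mu$ in $\sigma_\bsa$. This gives $-y_{\tau_0}=\Tr(ey)>0$, contrary to $y\in\overline Y_S$.

\begin{lemma}\label{lem: decay}
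If $f$ is cuspidal and $C\subset X$ is compact, then $\eta_{f,\phi}$ and each of its partial derivatives are $O(e^{-c\|z\|})$ on $\overline W_S\times C$.
\end{lemma}

\begin{proof}
For large $\|z\|$, by \eqref{eq: ell} and admissibility, the functions $\iota_\xi^*\rho_\alpha$ are independent of $\xi$ and have bounded derivatives. Moreover $\Re\Tr(\alpha z)\geq c\|z\|$ on their supports. On the support of the term indexed by $\bsa$, the coefficient of that term is
\begin{equation}\label{eq: expansion}
\sum_\xi n_\xi f_\bsa(\xi e^{-z})=\sum_{\beta\in\sigma_\bsa\cap A}c_\beta(f_\bsa)\phi(\beta)e^{-\Tr(\beta z)},
\end{equation}
where $\beta=0$ is absent by cuspidality. Here $\Re\Tr(\beta z)\geq c\|\beta\|\|z\|$. So the series and its derivatives decay exponentially.
\end{proof}

A quasi-character $\lambda$ of $F_\bbR^\times$ has \emph{exponents} $s_\tau\in\bbC$, defined by $\lambda(y)=\prod y_\tau^{s_\tau}$ (principal branches) when all $\Re y_\tau>0$. We extend it to $W_S$ by $\lambda(yu)=\lambda(y)\prod u_\tau^{s_\tau}$ for $u\in\bbR_+^I$. Locally, the extension is the restriction of a holomorphic function.

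Number $I$, and put $d^\times z=\bigwedge dz_\tau/z_\tau$. There is a diffeomorphism
\begin{equation}\label{eq: coordinates}
M\times\bbR_+^I\xrightarrow{\ \cong\ }W_S\times X,\qquad(m,u)\mapsto(z,x)=(u/m,|m|),
\end{equation}
under which $\eps$ acts by $(m,u)\mapsto(m/\eps,u)$. We give $W_S\times X$ the product orientation, with $\bbR_+^I$ oriented by $d^\times u$. If $\lambda(\eps)=\eps^\bsn$ on $\Delta$, we define the \emph{Mellin transform}
\[
\cM_S(f,\phi,\lambda)=\int_{(W_S\times X)/\Delta}\eta_{f,\phi}\wedge\lambda(z)\,d^\times z.
\]
It does not depend on the numbering of $I$.

\begin{theorem}\label{thm: Mellin}
Let $f$ be cuspidal of weight $\bsn$. If all $\Re s_\tau>0$, the Mellin transform converges absolutely, is independent of $\rho$, and depends only on the class of $f$. If all $\Re s_\tau$ are large, then
\begin{equation}\label{eq: Mellin}
\cM_S(f,\phi,\lambda)=\prod_{\tau\in I}\Gamma(s_\tau)\sum_{\beta\in\Delta\backslash\fra_S}a_f(\beta)\phi(\beta)\lambda(\beta)^{-1}.
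\end{equation}
In particular, assume \eqref{eq: cusp}, and let $\lambda(y)=y^\bsn\chi(y)^{-1}|Ny|^s$ with $\chi$ trivial on $\Delta$. If all $\Re s_\tau>0$, then
\[
\cM_S(\partial^\bsn\cG,\phi,\lambda)=\prod_{\tau\in I}\Gamma(s_\tau)\cdot\cL_S(\phi,\chi,s).
\]
\end{theorem}

\begin{proof}
We estimate forms in the coordinates $(m,\log u)$, with $m$ in a compact set which surjects onto $M/\Delta$. There $\|z\|$ and $\|u\|$ are comparable. By Lemma \ref{lem: decay}, the integrand is $O(e^{-c\|u\|}\prod u_\tau^{\Re s_\tau})$. This proves convergence, and holomorphy in $s$ along each family $\lambda|N|^s$. By Proposition \ref{prop: Fourier} and analytic continuation, the remaining assertions follow from \eqref{eq: Mellin}.

We first change the partition of unity. Take an equivariant smooth partition on $M$ subordinate to the open stars of our triangulation, and index it by the labels $\alpha_p$. Let $\rho'$ be its pullback to $W_S\times X$. By \eqref{eq: narrow}, on $\supp\rho'_\alpha$ we have
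\begin{equation}\label{eq: positive}
\Re\Tr(\alpha z)=\sum_\tau u_\tau\Re(\alpha^\tau/m_\tau)\geq c\|u\|.
\end{equation}
On $[0,1]\times W_S\times X$, with first coordinate $h$, we may therefore define
\[
\rho^\xi=(1-h)\iota_\xi^*\rho+h\rho',\qquad
\Theta=\sum_\xi n_\xi\,\eta(\iota_\xi^*f,\rho^\xi)\wedge\lambda(z)\,d^\times z.
\]
The form $\Theta$ is $\Delta$-invariant. It is closed by Lemma \ref{lem: Whitney}(1), since $\delta f=0$ and the differential of a holomorphic function has zero product with $d^\times z$. Hence $\Theta|_{h=1}-\Theta|_{h=0}=d\Xi$, where $\Xi$ is the integral of $\Theta$ along $[0,1]$.

For bounded $u$, the function $|1-\xi(\alpha)e^{-\Tr(\alpha z)}|$ is at least $c$ on $\supp\iota_\xi^*\rho_\alpha$, by compactness in $\overline W_S\times X$. It is at least $c\|u\|$ on $\supp\rho'_\alpha$, by \eqref{eq: positive}. For large $u$, the partition $\rho^\xi$ is independent of $\xi$, and the proof of Lemma \ref{lem: decay} applies by \eqref{eq: positive}. So for some $B>0$, the forms $\Theta$, $\Xi$ and $d\Xi$ are all
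\[
O\Bigl(\|u\|^{-B}e^{-c\|u\|}\prod_\tau u_\tau^{\Re s_\tau}\Bigr).
\]
They are integrable when all $\Re s_\tau>B$. Stokes' theorem, applied with cutoff functions of $\log u$ whose gradients tend uniformly to zero, gives $\int d\Xi=0$. Thus we may compute the Mellin transform with $\rho'$.

The forms $\theta_\gamma$ of Lemma \ref{lem: Whitney}(2) have top degree on $M$, so $\theta_\gamma\wedge d^\times z=\theta_\gamma\wedge d^\times u$. For $m\in\gamma$ and $0\neq\beta\in\sigma_{\bsa(\gamma)}$, all $\beta^\tau/m_\tau$ have real part at least $c\|\beta\|$. Hence
\[
\int_{\bbR_+^I}e^{-\Tr(\beta u/m)}\lambda(u/m)\,d^\times u
=\frac{\prod_\tau\Gamma(s_\tau)}{\lambda(m)\lambda(\beta/m)}
=\frac{\prod_\tau\Gamma(s_\tau)}{\lambda(\beta)},
\]
which does not depend on $m$. For large $\Re s_\tau$, the same lower bound allows us to integrate \eqref{eq: expansion} term by term. As $\int_\gamma\theta_\gamma=1$, we obtain the absolutely convergent sum
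\[
\cM_S(f,\phi,\lambda)=\prod_\tau\Gamma(s_\tau)\sum_{\gamma\in\Delta\backslash K}\ \sum_{\beta\in\fra_S}c_\beta(f_{\bsa(\gamma)})\phi(\beta)\lambda(\beta)^{-1}.
\]
The summand is invariant under $(\gamma,\beta)\mapsto(\eps\gamma,\eps\beta)$. Summing instead over $\gamma\in K$ and $\beta\in\Delta\backslash\fra_S$ gives \eqref{eq: Mellin}.
\end{proof}

\section{Specialization to Torsion Points}\label{sec: specialization}

In this section, we define the specialization and prove our main theorem. We keep $S$ and $\phi$ as in \S\ref{sec: Mellin}.

Define $q\colon\bbC^I\to\bbC^V$ by $q_v(z)=\prod_{\tau\mid v}z_\tau$. Then $\overline W_S=q^{-1}(B_S)$, where $B_S=\{b\in\bbR^V\mid b_v\geq0\text{ for }v\notin S\}$. The fiber $Z_b=q^{-1}(b)$ is a product of $r_1$ points and $r_2$ conics, and $Z_0=Z$. For each complex place $v$, choose $\tau\mid v$, and put
\[
\omega_v=\frac{dz_\tau}{z_\tau}=-\frac{dz_{\bar\tau}}{z_{\bar\tau}}\quad\text{on the conic }z_\tau z_{\bar\tau}=b_v.
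\]
If $b_v=0$, we use on each of the two lines the expression which is defined there. Let $\omega=\bigwedge\omega_v$. We number $I$ and $V$ so that $d^\times z=\omega\wedge\bigwedge_v dq_v/q_v$ on $W_S$.

Give $Z_b$ its complex orientation. We orient $X$ so that $W_S\times X$ has the orientation of the fiber $Z_b\times X$ followed by that of $\bbR^V$. If $X$ is a point, its orientation is a sign. One choice works on all components of $W_S$, since changing the sign of a real coordinate reverses the orientations of both $M$ and $\bbR^V$. Let $D\subset X$ be a relatively compact measurable fundamental domain for $\Delta$.

\begin{definition}\label{def: sp}
Let $f$ be a cuspidal cocycle of weight $\bsn$, and let $\bsj\in\bbN^I$ satisfy $\eps^\bsj=\eps^\bsn$ on $\Delta$. For $b\in B_S$, put
\[
J(b)=\int_{Z_b\times D}z^\bsj\,\eta_{f,\phi}\wedge\omega.
\]
The \emph{specialization} of $z^\bsj f$ at $(\phi,S)$ is
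\[
\spz_{\phi,S}(z^\bsj f)=\mathrm{p.v.}\!\int_{\bbR^S}J(b)\prod_{\tau\in S}\frac{db_\tau}{b_\tau}.
\]
Here $b_v=0$ for $v\notin S$, and p.v.\ denotes the limit as $h\to0^+$ of the integrals over $\{|b_\tau|>h\text{ for all }\tau\in S\}$. For $S=\emptyset$ and $\bsj=0$ we write $f(\phi)$, so that $f(\phi)=\int_{(Z\times X)/\Delta}\eta_{f,\phi}\wedge\omega$.
\end{definition}

Proposition \ref{prop: limit} below shows that this is well defined on cohomology classes. If $r_2>0$, then by Corollary \ref{cor: basis} and \eqref{eq: cusp} it is defined on the whole cohomology group whenever $\phi(0)=0$, or $r_1>0$ and $\tau_0\notin S$.

\begin{theorem}\label{thm: main}
Let $\bsk\in\bbZ^I$ satisfy $\eps^\bsk=1$ on $\Delta$. Put $n_\tau=\max(k_\tau,0)$, $j_\tau=\max(-k_\tau,0)$, and
\[
\nu=r_2+\#S-\#\{\tau\mid k_\tau<0\},\qquad C_\bsk=\prod_{k_\tau<0}(-k_\tau-1)!.
\]
If \eqref{eq: cusp} holds, in particular if $\phi$ has degree zero, then
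\[
\spz_{\phi,S}(z^\bsj\partial^\bsn\cG)=C_\bsk\lim_{s\to0}s^{-\nu}\cL_S(\phi,\bsk,s).
\]
\end{theorem}

Theorem \ref{thm: intro}(2) is the case $S=\emptyset$, $\bsk=(k,\dots,k)$ of this theorem and Theorem \ref{thm: Mellin}, with $\Delta$ replaced by the stabilizer of the point or cycle. The key to the proof is that $J$ remains continuous when the conics degenerate.

\begin{lemma}\label{lem: J}
The integral $J(b)$ converges absolutely. The function $J$, and each of its partial derivatives in the variables $b_\tau$ for $\tau\in S$, is continuous on $B_S$ and is $O(e^{-c\|b\|^{1/2}})$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset I$ contain one embedding above each complex place. Up to sets of measure zero, $Z_b$ is the disjoint union over all such $\Sigma$ of the pieces on which $|z_\tau|\geq|z_{\bar\tau}|$ for $\tau\in\Sigma$. On such a piece we use the coordinates $\zeta_v=z_\tau$ for $\tau\in\Sigma$, $\tau\mid v$, subject to $|\zeta_v|^2\geq b_v$. Then
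\[
z_{\bar\tau}=b_v/\zeta_v,\qquad dz_{\bar\tau}=-(b_v/\zeta_v^2)\,d\zeta_v,\qquad\omega=\pm\bigwedge_v d\zeta_v/\zeta_v,
\]
and $|b_v/\zeta_v^2|\leq1$. By Lemma \ref{lem: decay}, the integrand, extended by zero to $\bbC^{r_2}\times D$, is
\[
O\Bigl(e^{-c\|b\|^{1/2}}e^{-c\|\zeta\|}\prod_v|\zeta_v|^{-1}\Bigr).
\]
This bound is integrable, since $|\zeta_v|^{-1}$ is locally integrable on $\bbC$. At any given point of $B_S$, the integrand is continuous in $b$ for almost every $\zeta$. Dominated convergence proves the assertions for $J$. The same bound holds after differentiation in $b_\tau=z_\tau$ for $\tau\in S$.
\end{proof}

\begin{proposition}\label{prop: limit}
The principal value in Definition \ref{def: sp} exists. With $\lambda_s(y)=y^\bsj|Ny|^s$, we have
\[
\spz_{\phi,S}(z^\bsj f)=\lim_{s\to0^+}s^{r-\#S}\cM_S(f,\phi,\lambda_s).
\]
In particular, it is independent of $\rho$, of $D$, of the choices defining $\omega$, and of the cuspidal representative of the class of $f$.
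\end{proposition}

\begin{proof}
On $W_S$ we have $\lambda_s(z)=z^\bsj\prod_v|q_v(z)|^s$. Integration along the fibers of $q$ gives
\[
\cM_S(f,\phi,\lambda_s)=\int_{B_S}J(b)\prod_{v\in V}|b_v|^s\frac{db_v}{b_v}\qquad(s>0).
\]
Let $\{\pm1\}^S$ act on the coordinates in $S$, and put
\[
H(b)=\prod_{\tau\in S}b_\tau^{-1}\sum_{\kappa\in\{\pm1\}^S}\Bigl(\prod_{\tau\in S}\kappa_\tau\Bigr)J(\kappa b).
\]
In the variables $b_\tau$ which are small, write the difference quotients as integrals of derivatives of $J$. Lemma \ref{lem: J} then shows that $H$ extends continuously to $\bbR_{\geq0}^V$ and is $O(e^{-c\|b\|^{1/2}})$. So the principal value exists and equals $\int_{\bbR_+^S}H\prod_{\tau\in S}db_\tau$, while
\[
s^{r-\#S}\cM_S(f,\phi,\lambda_s)=\int_{\bbR_+^V}H(b)\prod_{\tau\in S}b_\tau^s\,db_\tau\prod_{v\notin S}s\,b_v^{s-1}db_v.
\]
The region where $b_v>1$ for some $v\notin S$ contributes $O(s)$. On $[0,1]$, the probability measures $s\,b_v^{s-1}db_v$ converge weakly to the point mass at $0$. This proves the formula. The independence follows from Theorem \ref{thm: Mellin}.
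\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The exponents of $\lambda_s$ are $j_\tau+s$. Hence Theorem \ref{thm: Mellin} gives
\[
\cM_S(\partial^\bsn\cG,\phi,\lambda_s)=\prod_{\tau\in I}\Gamma(j_\tau+s)\cdot\cL_S(\phi,\bsk,s)\qquad(s>0).
\]
At $s=0$, the product of gamma functions has a pole of order $g-\#\{\tau\mid k_\tau<0\}=\nu+r-\#S$ with leading coefficient $C_\bsk$. Proposition \ref{prop: limit} now gives the formula for $s\to0^+$. This suffices, since $\cL_S$ is meromorphic.
\end{proof}

We next check that Theorem \ref{thm: main} contains Theorem \ref{thm: BHYY}.

\begin{proposition}
If $F$ is totally real, then $f([\xi])$ is the specialization of \cite{BHYY}.
\end{proposition}

\begin{proof}
Here $Z=\{0\}$, $\omega=1$ and $X=M$ as oriented manifolds. So $f([\xi])$ is the integral over the compact manifold $X/\Delta_\xi$ of the form attached to the constant cocycle $(f_\bsa(\xi))$ and the partition $\rho(\xi,\cdot)$. By \cite[Lemma 5.3]{BHYY}, there is a $\Delta_\xi$-invariant simplicial fan decomposing $\bbR_+^I$ whose generators satisfy $\xi(\alpha)\neq1$. It triangulates $X$. By Lemma \ref{lem: Whitney}(1), a linear homotopy and Stokes' theorem, we may use instead a partition subordinate to its open stars. Lemma \ref{lem: Whitney}(2) then gives $\sum\sgn(\bsa)f_\bsa(\xi)$, summed over the maximal cones $\sigma_\bsa$ modulo $\Delta_\xi$. This is the formula of \cite[Proposition 5.5]{BHYY}.
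\end{proof}

A Hecke character $\psi$ is \emph{algebraic} if
\begin{equation}\label{eq: type}
\psi_\infty(y)=y^\bsk\prod_{\tau\in I_\bbR\setminus S}\sgn(y_\tau)
\end{equation}
for some $\bsk\in\bbZ^I$ and $S\subset I_\bbR$. Then $w=k_\tau+k_{\bar\tau}$ is independent of $\tau$, and the center of the functional equation is $(w+1)/2$. Twisting by a power of the norm moves any integer to $s=0$. The integers to the left of the center correspond to $w\geq0$.

\begin{corollary}\label{cor: Hecke}
We use the notation of Proposition \ref{prop: Hecke}, and write $\cG_\fra$ for the class attached to $\fra$.
\begin{enumerate}
\item Let $\psi$ be any Hecke character. If the exponents $s_\tau$ of $\lambda=\psi_\infty^{-1}|N|^s$ have positive real parts, then
\[
\prod_{\tau\in I}\Gamma(s_\tau)\cdot L_{\frf,\frc}(\psi,s)=\frac1{[\cO_{F+}^\times:\Delta]}\sum_{\fra\in\frC}\psi(\fra)^{-1}N\fra^s\cM_\emptyset(\cG_\fra,\phi_\fra,\lambda).
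\]
\item Let $\psi$ satisfy \eqref{eq: type}. With the notation of Theorem \ref{thm: main},
\[
\lim_{s\to0}\frac{L_{\frf,\frc}(\psi,s)}{s^\nu}=\frac1{2^{\#S}C_\bsk[\cO_{F+}^\times:\Delta]}\sum_{\fra\in\frC}\psi(\fra)^{-1}\spz_{\phi_\fra,S}(z^\bsj\partial^\bsn\cG_\fra).
\]
If $w\geq0$, the modulus $\frf$ may be chosen so that this limit is nonzero. If $w=-1$, then $\nu=0$ and the limit is the central value.
\end{enumerate}
\end{corollary}

\begin{proof}
Both formulas follow from Proposition \ref{prop: Hecke} and Theorems \ref{thm: Mellin} and \ref{thm: main}. If $w=-1$, then $r_1=0$ and exactly one of each pair $k_\tau,k_{\bar\tau}$ is negative, so $\nu=0$.

Let $w\geq0$. The gamma factor of the primitive $L$-function $L(\psi,s)$ is $\Gamma(s-\min(k_\tau,k_{\bar\tau}))$ at a complex place. At a real place it is $\Gamma((s-k_\tau+a_\tau)/2)$, where $a_\tau\in\{0,1\}$ has the parity of $k_\tau$ exactly when $\tau\in S$. The product has a pole of order $\nu$ at $s=0$. The functional equation \cite[VII \S8]{Neu99} relates this point to $L(\overline\psi,w+1)$, in the closure of the half-plane of absolute convergence. That value is finite and nonzero, except for a simple pole when $\psi=1$. So $L(\psi,s)$ vanishes at $0$ to order exactly $\nu$, or $\nu-1$ if $\psi=1$.

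Take for $\frf$ the conductor if it is not $(1)$. Otherwise take a prime, with $\psi(\frf)\ne1$ if $\psi\neq1$. Since $|\psi(\frc)N\frc|>1$, the order of $L_{\frf,\frc}(\psi,s)$ is exactly $\nu$ in each case.
\end{proof}

\begin{remark}\label{rem: exceptions}
We finally consider the cases left out of Theorem \ref{thm: intro}(2). Let $\Delta$ fix $\xi$, write $\cL(\phi,s)=\cL_\emptyset(\phi,0,s)$, and put $\phi_\xi=\sum_{\zeta^2=\xi}[\zeta]$. Then $\cL(\phi_\xi,s)=2^{g(1-s)}\cL([\xi],s)$. The cycle $\phi_1-[1]$ lies on $U$, so for $(r_1,k)\neq(0,0)$ the trivial point is recovered by
\[
\lim_{s\to-k}\frac{\cL([1],s)}{(s+k)^{r_2}}=\frac{\partial^k\cG(\phi_1-[1])}{2^{g(k+1)}-1}.
\]
Now let $r_1=0$ and $\xi\neq1$. Theorem \ref{thm: main} for the degree zero cycle $(2^g-1)[\xi]-\phi_1+[1]$ gives
\[
(2^g-1)\cL([\xi],s)=(2^{g(1-s)}-1)\cL([1],s)+O(s^{r_2}).
\]
Up to a nonvanishing factor, $\cL([1],s)$ is the zeta function of an ideal class, whose order at $0$ is exactly $r_2-1$ \cite[VII \S5]{Neu99}. Hence $\cL([\xi],s)$ has the same order and leading coefficient, and the exception is necessary. This coefficient is nevertheless a specialization of $\cG$. Indeed, the degree zero cycle $\phi_\xi-2^g[\xi]$ gives
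\[
\lim_{s\to0}s^{1-r_2}\cL([\xi],s)=-\frac{\cG(\phi_\xi-2^g[\xi])}{2^g\,g\log2}.
\]
\end{remark}

\end{document}
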